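\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\DeclareMathOperator{\Aut}{Aut}

\title{The rarity of $E$-disjunctive inverse semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In this paper we show that the proportion of inverse semigroups of order $n$ that are $E$-disjunctive is $2^{-\Theta(n^{3/2})}$. Elliott, Levine and Mitchell had shown that the corresponding proportion of monogenic inverse monoids tends to $0$. We also show that the proportion with exactly $k\geq1$ non-idempotents is $2^{-\Theta(k\sqrt n)}$, so that almost all finite inverse semigroups are semilattices; we find the least number of non-idempotents in an $E$-disjunctive inverse semigroup with a given finite semilattice of idempotents; and, using recent work of Yang, we prove that the numbers of inverse semigroups and of lattices of order $n$ are both $2^{(1+o(1))(n/2)^{3/2}}$.
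\end{abstract}
\maketitle

\part{Setting the scene}

\section{Introduction}

The subject of this paper is how often a finite inverse semigroup is $E$-disjunctive. A semigroup $S$ is \textit{inverse} if each $s\in S$ has exactly one partner $s^{-1}$ with $ss^{-1}s=s$ and $s^{-1}ss^{-1}=s^{-1}$. The idempotents of $S$ then form a semilattice $E(S)$. A congruence on $S$ is \textit{idempotent-pure} if $E(S)$ is a union of its classes, and $S$ is \textit{$E$-disjunctive} if equality is the only such congruence; see \cite[III.4]{Petrich}.

By a theorem of O'Carroll \cite{OCarroll}, every inverse semigroup $S$ can be rebuilt from $E(S)$ and an action of the quotient of $S$ by its largest idempotent-pure congruence; see also \cite{Khrypchenko}. This quotient is $E$-disjunctive. Elliott, Levine and Mitchell \cite{ELM} recovered O'Carroll's result as their $Q$-theorem, and proved two quantitative results about its building blocks. First, an $E$-disjunctive inverse semigroup with $k$ non-idempotents has at most $2^k+k$ elements \cite[Theorem 8.1]{ELM}. Second, among the \textit{monogenic} inverse monoids of order at most $n$, the proportion that are $E$-disjunctive tends to $0$ \cite[Corollary 7.7]{ELM}. The second result rests on a classification by two integer parameters, and so its proof gives no information about inverse semigroups in general.

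Our main theorem removes the hypothesis of being monogenic and gives the rate of decay. Throughout, semigroups are finite, non-empty, and counted up to isomorphism. We write $i(n)$ for the number of inverse semigroups of order $n$. Of these, $d(n)$ are $E$-disjunctive, $i(n,k)$ have exactly $k$ non-idempotents, and $s(n)=i(n,0)$ are semilattices.

\begin{theorem}\label{thm:main}
There are constants $c,C>0$ such that, for all sufficiently large $n$,
\[
2^{-Cn^{3/2}}\leq \frac{d(n)}{i(n)}\leq 2^{-cn^{3/2}}.
\]
\end{theorem}

The same is true of inverse monoids, of Clifford semigroups, and of commutative inverse semigroups (Corollary~\ref{cor:classes}). The principal step in the proof is the following description of a typical inverse semigroup.

\begin{theorem}\label{thm:typical}
There are constants $c,C>0$ such that, for all sufficiently large $n$ and all $1\leq k<n$,
\[
2^{-Ck\sqrt n}\leq \frac{i(n,k)}{i(n)}\leq 2^{-ck\sqrt n}.
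\]
In particular, $s(n)/i(n)=1-2^{-\Theta(\sqrt n)}$, and so almost all inverse semigroups are semilattices.
\end{theorem}

The values for small $n$ point the other way; see Table~\ref{tab}. We also determine the leading term of $\log_2 i(n)$.

\begin{theorem}\label{thm:count}
The numbers of inverse semigroups, of inverse monoids, of semilattices, and of lattices of order $n$ are all of the form $2^{(1+o(1))(n/2)^{3/2}}$.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{r||r|r|r|r}
$n$ & $i(n)$ \cite{Malandro} & $s(n)$ \cite{HR} & $s(n)/i(n)$ & $d(n)$ \cite{ELM}\\ \hline
4 & 16 & 5 & 0.313 & 4\\
8 & 4,637 & 1,078 & 0.232 & 101\\
10 & 169,163 & 37,622 & 0.222 & 761\\
12 & 9,324,047 & 2,018,305 & 0.216 & 7,630
\end{tabular}\medskip
\caption{Inverse semigroups, semilattices, and $E$-disjunctive inverse semigroups of small order.}
\label{tab}
\end{table}

Malandro \cite{Malandro} computed $i(n)$ for $n\leq15$; we know of no earlier asymptotic study of $i(n)$ or $d(n)$. The closest work concerns lattices, of which there are $s(n-1)$ of order $n$. Klotz and Lucht \cite{KL} proved the lower bound in Theorem~\ref{thm:count} in 1971. The best upper bound known to us was $2^{(2.61\ldots+o(1))n^{3/2}}$, due to Kleitman and Winston \cite{KWlattices}, and Theorem~\ref{thm:count} replaces $2.61\ldots$ by the optimal $0.353\ldots$. Kleitman and Winston \cite{KWgraphs} also bounded the number of graphs with no $4$-cycle. Morris and Saxton \cite{MS} proved a container theorem for these graphs, which we use, and Yang \cite{Yang} has recently shown that there are $2^{(1/2+o(1))n^{3/2}}$ of them. The upper bound in Theorem~\ref{thm:count} depends on two propositions from Yang's preprint; none of the results before Section~\ref{sec:count} does. Theorem~\ref{thm:typical} cannot be read off from such estimates, since for small $k$ their error terms are far larger than $k\sqrt n$.

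The paper is divided into three parts. In the first, we collect the basic tools (Section~\ref{sec:basic}) and replace the bound $2^k+k$ by an exact criterion, classifying the cases of equality (Theorem~\ref{thm:ratio}). The second part concerns semilattices. We study their covering relations in Section~\ref{sec:covers}, and prove that $s(n+1)/s(n)=2^{\Theta(\sqrt n)}$ in Section~\ref{sec:growth}. In the third part, we encode inverse semigroups by graphs (Section~\ref{sec:encode}), and prove Theorems~\ref{thm:main} and~\ref{thm:typical} (Section~\ref{sec:rarity}) and Theorem~\ref{thm:count} (Section~\ref{sec:count}).

\section{Basic properties}\label{sec:basic}

In this section we fix notation and record what we need about semilattices, graphs, and groupoids. Logarithms are to base $2$, and $[n]=\{1,\ldots,n\}$. The positive constants $c$ and $C$ may differ from one statement to the next.

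We regard a semilattice $Y$ as a poset with meet $\wedge$ and least element $0$. If $x,y\in Y$ have a common upper bound, then they have a least one, $x\vee y$. We write $y\prec x$, and call $(y,x)$ a \textit{covering pair}, if $y<x$ and nothing lies strictly between them. The covering pairs determine $Y$. An element $p$ is \textit{join-irreducible} if it has exactly one lower cover $p_*$, and $j(Y)$ denotes the number of such elements.

\begin{lem}\label{lem:covers}
The following hold in every semilattice.
\begin{enumerate}
\item If $y\prec x$, $z\leq x$ and $z\not\leq y$, then $x=y\vee z$.
\item If $y\prec x$, $y\prec x'$ and $x\neq x'$, then $y=x\wedge x'$.
\item If $y\not\leq m$, then there is a join-irreducible $p\leq y$ with $p\not\leq m$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), $y<y\vee z\leq x$. In (2), $y\leq x\wedge x'<x$. For (3), take $p\leq y$ minimal with $p\not\leq m$. Every $u<p$ satisfies $u\leq p\wedge m<p$.
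\end{proof}

A \textit{bigraph} is a bipartite graph with specified vertex classes $V_0$ and $V_1$, which may be empty. A graph is \textit{$C_4$-free} if it has no $4$-cycle. The covering pairs of $Y$ are the edges of a bigraph $\Gamma(Y)$ whose classes are two copies of $Y$, and $\Gamma(Y)$ is $C_4$-free by Lemma~\ref{lem:covers}(2). If $|Y|=n$ and $\lambda(x)$ is the number of lower covers of $x$, then it follows that $\sum_x\binom{\lambda(x)}2\leq\binom n2$. By convexity, $Y$ has at most $n(\sqrt n+1)\leq2n^{3/2}$ covering pairs; compare \cite{BR}.

\begin{lem}\label{lem:union}
Let $\delta$ be a positive integer. If $r$ sets each have at least $\delta$ elements, and any two share at most one element, then their union has at least $\delta\min(r,\delta)/2$ elements.
\end{lem}
\begin{proof}
Any $r'=\min(r,\delta)$ of the sets cover at least $r'\delta-\binom{r'}2$ elements.
\end{proof}

\begin{theorem}[Theorem 1.2 in \cite{MS}]\label{thm:MS}
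For every $\eta>0$ there is $K$ such that the following holds for all sufficiently large $n$. There is a family of at most $2^{\eta n^{3/2}}$ graphs on $[n]$, each with at most $Kn^{3/2}$ edges, such that every $C_4$-free graph on $[n]$ is a subgraph of one of them.
\end{theorem}

Let $b(n)$ be the number of $C_4$-free bigraphs with vertex set $[n]$, so that $b(0)=1$.

\begin{lem}\label{lem:b}
The following hold.
\begin{enumerate}
\item $b(m)b(n)\leq b(m+n)$; in particular, $b$ is non-decreasing.
\item There are $c,C>0$ with $cn^{3/2}\leq\log b(n)\leq Cn^{3/2}$ for all $n$.
\item $s(n)\geq b(n-1)/(2^nn!)$.
\item Both $\log b(n)$ and $\log s(n)$ are at least $(1-o(1))(n/2)^{3/2}$.
\end{enumerate}
\end{lem}
\begin{proof}
Disjoint unions give (1). Given a $C_4$-free bigraph on $[n-1]$, put $y<x$ for each edge $(y,x)\in V_0\times V_1$, and adjoin a least element. The result is a semilattice, and each isomorphism type arises at most $2^nn!$ times, which gives (3). There is a prime $q$ with $(1-o(1))n\leq2(q^2+q+1)\leq n$. The incidence graph of the projective plane of order $q$ is $C_4$-free and has more than $q^3$ edges, and its subgraphs give (4). Part (2) follows from (4), the inequality $b(n)\geq2^n$, and Theorem~\ref{thm:MS}.
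\end{proof}

The \textit{groupoid} of an inverse semigroup $S$ has the elements of $E(S)$ as objects, and has each $s\in S$ as an arrow from $s^{-1}s$ to $ss^{-1}$. It retains the product $st$ only when $s^{-1}s=tt^{-1}$. For $e\in E(S)$, set
\[
L_e=\{s\in S\mid s^{-1}s=e\},\qquad \ell_e=|L_e|,\qquad N=\{e\in E(S)\mid \ell_e\geq2\}.
\]
Thus $\ell_e$ is the number of objects in the component of $e$ multiplied by the order of the group at $e$. If $S$ has order $n$ and $k$ non-idempotents, then
\begin{equation}\label{eq:weights}
\sum_e\ell_e=n,\qquad \sum_e(\ell_e-1)=k,\qquad |N|\leq k,\qquad\sum_{e\in N}\ell_e\leq2k.
\end{equation}

For each groupoid we fix sets $X_f\subseteq L_f$ as follows. Choose a base object $f_0$ in each component, and let $X_{f_0}$ be a smallest generating set for the group at $f_0$. For every other object $f$ in that component, let $X_f$ consist of one arrow from $f$ to $f_0$. Then $|X_f|\leq\log\ell_f$, and these sets and the identities generate the groupoid under products and inverses.

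\begin{dfn}[\textbf{Label.}]
The \textit{label} of a covering pair $e\prec f$ of $E(S)$ is the tuple $(xe)_{x\in X_f}$.
\end{dfn}

The label lies in $L_e^{X_f}$. This set depends only on the groupoid, and has at most $2^{\log\ell_e\log\ell_f}$ elements. In particular, only one label is possible unless $e,f\in N$. The next lemma is an economical form of the Ehresmann--Schein--Nambooripad theorem \cite[Chapter 4]{Lawson}, on which the algorithm in \cite{Malandro} is also based.

\begin{lem}\label{lem:determined}
An inverse semigroup is determined by its semilattice of idempotents, its groupoid, and the labels of its covering pairs.
\end{lem}
\begin{proof}
Call $s$ \textit{known} if these data determine $se$ for every $e\prec s^{-1}s$. The idempotents and the elements of the sets $X_f$ are known. The map $e\mapsto ses^{-1}=(se)(se)^{-1}$ is a bijection from the lower covers of $s^{-1}s$ to those of $ss^{-1}$. Since $s^{-1}(ses^{-1})=(se)^{-1}$, the inverse of a known element is known. If $s^{-1}s=tt^{-1}$ and $e\prec t^{-1}t$, then $(st)e$ is the groupoid product of $s(tet^{-1})$ and $te$. So groupoid products of known elements are known, and hence every element is known.

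By descending a maximal chain from $s^{-1}s$ to $e$, we can now determine $se$ for every $e\leq s^{-1}s$. Finally, an arbitrary product $st$ is the groupoid product of $se$ and $(t^{-1}e)^{-1}$, where $e=s^{-1}s\wedge tt^{-1}$.
\end{proof}

\section{Idempotents and non-idempotents}

In this section we sharpen the finite case of \cite[Theorem 8.1]{ELM}. By Lemma~\ref{lem:covers}(3), a semilattice $Y$ embeds in the power set of its join-irreducibles, and so $|Y|\leq2^{j(Y)}$. Part (1) below therefore implies the bound $2^k+k$. The necessity in (1) is a reformulation of \cite[Lemma 8.6]{ELM}, and the construction extends \cite[Example 8.9]{ELM}.

\begin{theorem}\label{thm:ratio}
Let $k\geq0$ be an integer.
\begin{enumerate}
\item A semilattice $Y$ is the semilattice of idempotents of an $E$-disjunctive inverse semigroup with exactly $k$ non-idempotents if and only if $j(Y)\leq k$.
\item There are exactly $\lfloor k/2\rfloor+1$ $E$-disjunctive inverse semigroups of order $2^k+k$ with $k$ non-idempotents.
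\end{enumerate}
\end{theorem}
\begin{proof}
(1) $(\Rightarrow)$ Let $S$ be $E$-disjunctive. By \eqref{eq:weights}, it suffices to show that every join-irreducible $p\in E(S)$ lies in $N$. Suppose that $\ell_p=1$, and let $s\in S$. If $p\leq ss^{-1}$, then $(ps)^{-1}\in L_p$, so $ps=p$ and $p_*s=p_*ps=p_*$. Otherwise $pss^{-1}\leq p_*$, so $pss^{-1}=p_*ss^{-1}$ and $ps=p_*s$. The same argument applies on the left. Hence identifying $p$ with $p_*$, and nothing else, is an idempotent-pure congruence, a contradiction.

$(\Leftarrow)$ Choose groups $G_y$ for $y\in Y$, non-trivial whenever $y$ is join-irreducible, with $\sum_y(|G_y|-1)=k$. Let $S$ be the strong semilattice of these groups in which $G_x\to G_y$ is trivial whenever $y<x$. Suppose that an idempotent-pure congruence relates idempotents $e$ and $f$ with $e\not\leq f$. Take a join-irreducible $p\leq e$ with $p\not\leq f$, and a non-idempotent $g$ with $gg^{-1}=p$. Then $eg=g$ is related to the idempotent $fg=fp$, which is impossible. A congruence is determined by its kernel and trace \cite[Theorem 5.3.3]{Howie}, and so $S$ is $E$-disjunctive.

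(2) If $|E(S)|=2^k$, then $E(S)$ is Boolean with $k$ atoms, by (1). Each atom lies in $N$, and so by \eqref{eq:weights} we have $\ell_e=2$ for atoms and $\ell_e=1$ otherwise. Each non-trivial component of the groupoid is therefore one atom with a group of order $2$, or two atoms with trivial groups. No covering pair lies within $N$. By Lemma~\ref{lem:determined}, $S$ is determined up to isomorphism by the number $r$ of components with two atoms, and $0\leq r\leq\lfloor k/2\rfloor$.

To realise $r$, partition a set into $k$ blocks: $r$ pairs of singletons, and $k-2r$ blocks of size $2$. Take the identity maps on unions of blocks, the bijections between paired singletons, and the transposition of each block of size $2$ (with that block as its domain). These partial bijections form an inverse semigroup, which is $E$-disjunctive by the argument in (1).
\end{proof}

\part{Semilattices}

In this part we prove two facts about semilattices: their covering relations are almost bipartite, and $s(n)$ grows by a factor of $2^{\Theta(\sqrt n)}$ at every step.

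\section{Covering relations}\label{sec:covers}

In this section we describe the semilattices with many covering pairs.

\begin{proposition}\label{prop:flat}
Every semilattice $Y$ of order $n$ has a partition $Y=V_0\cup V_1$ such that all but at most $5n^{4/3}$ covering pairs lie in $V_0\times V_1$.
\end{proposition}
\begin{proof}
Let $\delta=\lceil n^{1/3}\rceil$, $V_1=\{x\mid\lambda(x)>\delta\}$ and $V_0=Y\setminus V_1$. At most $n\delta$ covering pairs $(y,x)$ have $x\in V_0$. For $x\in V_1$, let $r(x)$ be the number of lower covers of $x$ in $V_1$. It remains to bound $\sum_{x\in V_1} r(x)$.

By Lemma~\ref{lem:covers}(1), there are at most $n^2$ triples $(x,y,z)$ with $y\prec x$, $z\leq x$ and $z\not\leq y$. Fix $x\in V_1$ with $r(x)\geq1$, and any $y\prec x$. If $y'\prec x$ and $y'\neq y$, then a lower cover of $y'$ that lies below $y$ must equal $y\wedge y'$. Thus each of at least $r(x)-1$ such elements $y'$ has at least $\delta$ lower covers $z\not\leq y$. By Lemma~\ref{lem:union}, the number of triples beginning with $x$ is at least
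\[
\tfrac12\lambda(x)\,\delta\min(r(x)-1,\delta)\geq\tfrac12\delta^2(r(x)-1),
\]
where we used $\lambda(x)\geq\max(r(x),\delta)$. Hence $\sum r(x)\leq n+2n^2/\delta^2$. Finally, $n\delta+n+2n^2/\delta^2\leq5n^{4/3}$.
\end{proof}

Since we count up to isomorphism, we measure density by orbits.

\begin{dfn}[\textbf{Dense.}]
A semilattice $Y$ of order $n$ is \textit{$\varepsilon$-dense} if $\Aut(Y)$ has at least $\varepsilon n^{3/2}$ orbits on covering pairs.
\end{dfn}

\begin{lem}\label{lem:sparse}
For every $\eta>0$ there is $\varepsilon\in(0,1)$ such that, for all sufficiently large $n$, at most $2^{\eta n^{3/2}}$ semilattices of order $n$ are not $\varepsilon$-dense.
\end{lem}
\begin{proof}
We first show that some subgroup of $G=\Aut(Y)$ with $O(\log n)$ generators has the same orbits on covering pairs as $G$. (Arguments of this kind are standard in computational group theory \cite{Seress}.) Call an orbit of $H\leq G$ \textit{incomplete} if it is not an orbit of $G$. Its setwise stabiliser is then a proper subgroup of $G$. By averaging, some $g\in G$ stabilises at most half of the incomplete orbits. Every incomplete orbit of $\langle H,g\rangle$ is either an incomplete orbit of $H$ stabilised by $g$, or a union of at least two incomplete orbits of $H$. So adjoining $g$ multiplies the number of incomplete orbits by at most $3/4$, and the claim follows.

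Apply Theorem~\ref{thm:MS} to graphs with $2n$ vertices. This gives $K\geq1$ and at most $2^{\eta n^{3/2}/2}$ graphs, each with at most $Kn^{3/2}$ edges, such that $\Gamma(Y)$ is contained in one of them for every semilattice $Y$ on $[n]$. Now $Y$ is determined by such a graph, one edge from each orbit, and $O(\log n)$ permutations of $[n]$. So the number of $Y$ that are not $\varepsilon$-dense is at most
\[
2^{\eta n^{3/2}/2}\,(3K/\varepsilon)^{\varepsilon n^{3/2}}\,(n!)^{O(\log n)}.
\]
It suffices to choose $\varepsilon$ with $\varepsilon\log(3K/\varepsilon)\leq\eta/4$.
\end{proof}

The next lemma finds, in any dense semilattice, a large set that behaves like the set of points of a projective plane.

\begin{lem}\label{lem:points}
For every $\varepsilon\in(0,1)$ there are $c,C>0$ with the following property. If $Y$ is $\varepsilon$-dense of sufficiently large order $n$, then there are $m\in Y$ and a set $W$ of at least $cn$ elements strictly above $m$ such that:
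\begin{enumerate}
\item every $y\in W$ has at least $c\sqrt n$ upper covers;
\item every $y\in W$ has at most $C$ images under $\Aut(Y)$;
\item if $u\not\leq m$, then $u\leq y$ for at most $C$ elements $y\in W$.
\end{enumerate}
In particular, $j(Y)\geq cn/C$.
\end{lem}
\begin{proof}
There are at most $2n^{3/2}$ covering pairs, so fewer than $\varepsilon n^{3/2}/2$ of their orbits have size greater than $4/\varepsilon$. Hence more than $\varepsilon n^{3/2}/2$ edges of $\Gamma(Y)$ lie in orbits of size at most $4/\varepsilon$. Keep only these edges. Let $\delta$ be an even integer with $\varepsilon\sqrt n/8\leq\delta\leq\varepsilon\sqrt n/4$, and repeatedly delete vertices of degree less than $\delta$. At most $2n\delta\leq\varepsilon n^{3/2}/2$ edges are lost. What remains is a non-empty $C_4$-free bigraph of minimum degree at least $\delta$, with lower class $A$ and upper class $B$, say. Every element of $A$ has at least $\delta$ upper covers and at most $4/\varepsilon$ images under $\Aut(Y)$.

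For $w\in Y$, let $A_w=\{y\in A\mid y\geq w\}$ and $B_w=\{x\in B\mid x\geq w\}$. Let $t=\lceil8n/\delta^2\rceil$. Then $t$ is bounded in terms of $\varepsilon$, and so $t\leq\delta$ for large $n$. We claim that
\begin{equation}\label{eq:gap}
|A_w|\geq t\quad\text{implies}\quad|A_w|\geq\delta^2/8.
\end{equation}
Suppose that $|A_w|\geq t$. All neighbours of $A_w$ lie in $B_w$, so $|B_w|\geq t\delta/2\geq4n/\delta$ by Lemma~\ref{lem:union}. By Lemma~\ref{lem:covers}(2), an element of $A$ with two neighbours in $B_w$ lies in $A_w$. So at most $n$ edges join $B_w$ to $A\setminus A_w$, and at most $2n/\delta$ elements of $B_w$ meet more than $\delta/2$ of these edges. This leaves at least $2n/\delta\geq\delta/2$ elements of $B_w$ with at least $\delta/2$ neighbours in $A_w$. A second application of Lemma~\ref{lem:union} gives \eqref{eq:gap}.

Since $|A_0|=|A|\geq\delta\geq t$, there is a maximal $m\in Y$ with $|A_m|\geq t$. Put $W=A_m\setminus\{m\}$. Then $|W|\geq\delta^2/8-1$, and (1) and (2) hold. If $u\not\leq m$ and $u\leq y\in W$, then $u\vee m$ exists, $u\vee m>m$, and $y\in A_{u\vee m}$. By maximality $|A_{u\vee m}|<t$, which proves (3). The last assertion follows from (3) and Lemma~\ref{lem:covers}(3).
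\end{proof}

\section{Adding and removing an element}\label{sec:growth}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:growth}
There are $c,C>0$ such that $s(n+1)\geq2^{c\sqrt n}s(n)$ for all sufficiently large $n$, and $s(n)\leq2^{C\sqrt n}s(n-1)$ for all $n\geq2$.
\end{theorem}

Throughout the section, $\varepsilon$ is given by Lemma~\ref{lem:sparse} with $\eta=1/4$, and $n$ is large. Since $1/4<2^{-3/2}$, Lemma~\ref{lem:b}(4) shows that at least half of the semilattices of order $n$ are $\varepsilon$-dense.

\begin{lem}\label{lem:extend}
Let $Y$ be $\varepsilon$-dense of order $n$. Then there are $2^{\Omega(\sqrt n)}$ non-isomorphic pairs $(Y',v)$ such that $Y'$ is a semilattice, $v\in Y'$, and the poset $Y'\setminus\{v\}$ is isomorphic to $Y$.
\end{lem}
\begin{proof}
Take $m$, $W$, $c$ and $C$ from Lemma~\ref{lem:points}. There are at least $c^2n^{3/2}$ covering pairs $(y,x)$ with $y\in W$. For each of them, choose a minimal element of
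\[
\{z\leq x\mid z\not\leq y\text{ and }z\wedge y\not\leq m\},
\]
a set that contains $x$. Some $z$ is chosen at least $c^2\sqrt n$ times. The pairs choosing $z$ have distinct lower ends $y$, because $x=y\vee z$. Let $P$ be the set of meets $z\wedge y$ arising from these pairs. Every $a\in P$ satisfies $a<z$ and $a\not\leq m$, and so $|P|\geq c^2\sqrt n/C$ by Lemma~\ref{lem:points}(3).

We claim that
\begin{equation}\label{eq:two}
u\wedge a\in\{u\wedge m,\ u\}\qquad\text{for all }u<z\text{ and }a\in P.
\end{equation}
Write $a=z\wedge y$, so that $u\wedge a=u\wedge y\geq u\wedge m$. If $u\wedge y\leq m$, then $u\wedge a=u\wedge m$. Otherwise the minimality of $z$ forces $u\leq y$, and $u\wedge a=u$. This proves \eqref{eq:two}. It follows that $P$ is an antichain: if $a<a'$ in $P$, then $u=a'$ contradicts \eqref{eq:two}.

For non-empty $Q\subseteq P$, define a poset $Y_Q=Y\cup\{v\}$ by putting $v<u$ when $z\leq u$, and $u<v$ when $u\leq a$ for some $a\in Q$. We show that $Y_Q$ is a semilattice. Meets of elements of $Y$ are unchanged, since if $v<u$ and $v<u'$, then $v<z\leq u\wedge u'$. If $u\geq z$, then $u\wedge v=v$. If $u\not\geq z$, then the common lower bounds of $u$ and $v$ are the elements lying below $(u\wedge z)\wedge a$ for some $a\in Q$. By \eqref{eq:two} applied to $u\wedge z$, these meets form a chain, and the largest of them is $u\wedge v$.

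By Lemma~\ref{lem:points}(2), each $z\wedge y\in P$ has at most $C$ images under the stabiliser of $z$ in $\Aut(Y)$. So there is $P'\subseteq P$, with $|P'|\geq c^2\sqrt n/C^2$, whose elements lie in distinct orbits of this stabiliser. In $Y_Q$, the only upper cover of $v$ is $z$, and the set of lower covers of $v$ is $Q$. Hence an isomorphism $(Y_Q,v)\to(Y_{Q'},v)$ restricts to an automorphism of $Y$ that fixes $z$ and maps $Q$ onto $Q'$. If $Q,Q'\subseteq P'$, then this forces $Q=Q'$. We obtain $2^{|P'|}-1$ non-isomorphic pairs.
\end{proof}

For the upper bound we use a weighted version of the algorithm of Kleitman and Winston \cite{KWlattices,KWgraphs}. For $r\geq1$, put $\omega(r)=\max(0,\log(\sqrt n/r))$.

\begin{lem}\label{lem:KW}
Fix $K>0$. Let $|M|\leq n$, and let $(D_x)_{x\in M}$ be subsets of $M$, any two of which share at most one element. Then there are at most $2^{O(\sqrt n)}$ sets $U\subseteq M$ such that the sets $D_x$ with $x\in U$ are pairwise disjoint and $\sum_{x\in U}\omega(|D_x|+1)\leq K\sqrt n$.
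\end{lem}
\begin{proof}
Let $M'=\{x\mid|D_x|\geq n^{2/5}\}$. If $x\notin M'$, then $\omega(|D_x|+1)\geq(\log n)/20$ for large $n$. So $|U\setminus M'|\leq20K\sqrt n/\log n$, and there are $2^{O(\sqrt n)}$ possibilities for $U\setminus M'$.

Say that distinct $x$ and $x'$ \textit{clash} if $D_x\cap D_{x'}\neq\varnothing$. Suppose that $A\subseteq M'$ and $T(A):=\sum_{x\in A}|D_x|>2n$. Let $a_w$ be the number of $x\in A$ with $w\in D_x$. The number of ordered clashing pairs in $A$ is
\[
\sum_wa_w(a_w-1)\geq\frac{T(A)^2}n-T(A)\geq\frac{T(A)^2}{2n}\geq\frac{|A|^2}{2n^{1/5}}.
\]
So some $x\in A$ clashes with at least $|A|/(2n^{1/5})$ elements of $A$.

Start with $A=M'$ and $F=\varnothing$. While $T(A)>2n$, remove from $A$ the first such $x$ in a fixed ordering of $M$. If $x\in U$, also add $x$ to $F$, and remove from $A$ everything that clashes with $x$. At the end, $F\subseteq U\cap M'\subseteq F\cup A$ and $T(A)\leq2n$. Each addition to $F$ multiplies $|A|$ by at most $1-n^{-1/5}/2$, so $|F|=O(n^{1/5}\log n)$. The whole run can be reconstructed from $F$, and so there are $2^{o(\sqrt n)}$ possible pairs $(F,A)$. Given $A$, the number of possibilities for $U\cap A$ is at most
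\[
2^{K\sqrt n}\prod_{x\in A}\bigl(1+2^{-\omega(|D_x|+1)}\bigr)
\leq2^{K\sqrt n}\exp\Bigl(\sum_{x\in A}\frac{|D_x|+1}{\sqrt n}\Bigr)
\leq2^{K\sqrt n}\exp(3\sqrt n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
There are at most $(n+1)s(n+1)$ isomorphism types of pairs $(Y',v)$ with $|Y'|=n+1$. So Lemma~\ref{lem:extend} gives $(n+1)s(n+1)\geq2^{\Omega(\sqrt n)}s(n)/2$, which proves the first inequality.

For the second, let $Y$ be $\varepsilon$-dense of order $n$. Since $r\,\omega(r)\leq\sqrt n$, summing over all covering pairs gives
\[
\sum_{y\prec x}\omega(\lambda(x))=\sum_{x\neq0}\lambda(x)\,\omega(\lambda(x))\leq n^{3/2}.
\]
By Lemma~\ref{lem:points}, $j(Y)\geq n/K$ for a constant $K$. So there is a join-irreducible $p$ whose set $U$ of upper covers satisfies $\sum_{x\in U}\omega(\lambda(x))\leq K\sqrt n$.

The poset $M=Y\setminus\{p\}$ is a semilattice, in which any meet that was equal to $p$ becomes $p_*$. The triple $(M,p_*,U)$ determines $Y$. For $x\in M$, let $D_x$ be the set of lower covers of $x$ in $M$ other than $p_*$. These sets depend only on $(M,p_*)$, and any two share at most one element. If $x\in U$, then the lower covers of $x$ in $Y$ are $p$ and the elements of $D_x$, and so $\lambda(x)=|D_x|+1$. Distinct elements of $U$ have $p$ as their only common lower cover in $Y$, so their sets $D_x$ are disjoint. By Lemma~\ref{lem:KW}, each pair $(M,p_*)$ allows $2^{O(\sqrt n)}$ sets $U$. Hence $s(n)/2\leq n\,s(n-1)\,2^{O(\sqrt n)}$. Enlarging $C$ deals with small $n$.
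\end{proof}

\part{Counting inverse semigroups}

In this part we compare inverse semigroups with semilattices. When $k$ is small, Theorem~\ref{thm:growth} shows that giving up $k$ idempotents loses more choices than $k$ non-idempotents can supply. When $k$ is comparable with $n$, the labels alone can be chosen in $2^{\Theta(n^{3/2})}$ ways, and we need an encoding that loses no constant factor in the exponent.

\section{Inverse semigroups as graphs}\label{sec:encode}

In this section we prove the following two bounds.

\begin{proposition}\label{prop:bounds}
Let $n\geq2$ and $0\leq k<n$.
\begin{enumerate}
\item For each semilattice $Y$ of order $n-k$, there are at most $2^{5k\log^2n}\,b(4k)$ inverse semigroups $S$ of order $n$ with $E(S)\cong Y$.
\item $i(n,k)\leq2^{O(n^{4/3}\log^2n)}\,b(n-\lceil k/4\rceil)$, uniformly in $k$.
\end{enumerate}
\end{proposition}

\begin{lem}\label{lem:groupoids}
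Up to isomorphisms fixing the objects, there are at most $2^{5k\log^2n}$ groupoids with a given set of $n-k$ objects and with $k$ non-identity arrows.
\end{lem}
\begin{proof}
Such a groupoid is determined by $N$, the partition of $N$ into components, and one group for each component. By \eqref{eq:weights}, there are at most $n^{3k}$ choices for $N$, the partition, and the orders of the groups, and these orders sum to at most $2k$. A group of order $g$ is generated by $\lfloor\log g\rfloor$ permutations of $[g]$, so there are at most $(g!)^{\log g}\leq2^{g\log^2n}$ groups of order $g\leq n$. Finally, $n^{3k}2^{2k\log^2n}\leq2^{5k\log^2n}$.
\end{proof}

We will record labels as matchings. Let $\mu(p,q)$ be the number of non-empty matchings in the complete bipartite graph $K_{p,q}$.

\begin{lem}\label{lem:matchings}
If $\ell$ and $\ell'$ are positive integers, then $\mu(\ell,\lceil\ell'/2\rceil)\geq2^{\log\ell\log\ell'}$.
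\end{lem}
\begin{proof}
Let $p$ be the larger and $q$ the smaller of $\ell$ and $\lceil\ell'/2\rceil$. Then $2^{\log\ell\log\ell'}\leq\ell\,2^{\log p\log q}\leq p^{1+\log q}$, and so it suffices to show that $\mu(p,q)\geq p^{1+\log q}$. Writing $(p)_r=p(p-1)\cdots(p-r+1)$, we have $\mu(p,q)=\sum_{r\geq1}\binom qr(p)_r$, which increases with $q$. In particular, $\mu(p,1)=p$, $\mu(p,2)=p^2+p$, $\mu(p,3)=p^3+2p$, and
\[
\mu(p,5)\geq(p)_1+7(p)_2+6(p)_3+(p)_4=p^4.
\]
This settles $q\leq8$. For $q\geq8$, pairing the factors of $(p)_q$ from opposite ends gives $\mu(p,q)\geq(p)_q\geq p^{q/2}\geq p^{1+\log q}$.
\end{proof}

Morris and Saxton \cite[Section 2]{MS}, following Saxton and Thomason, replace vertices by clusters and edges by matchings in order to construct many graphs with no $6$-cycle. We use the same device as an encoding.

\begin{lem}\label{lem:blowup}
Let $V_0$ and $V_1$ be disjoint finite sets whose elements $v$ have positive integer weights $\ell_v$, and put $\nu=\sum_v\ell_v$ and $\kappa=\sum_v(\ell_v-1)$. Suppose that each $(e,f)\in V_0\times V_1$ has a prescribed set of at most $2^{\log\ell_e\log\ell_f}$ permitted labels. Then there are at most $b(\nu-\lceil\kappa/4\rceil)$ edge-labelled $C_4$-free bigraphs with classes $V_0$ and $V_1$.
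\end{lem}
\begin{proof}
One of the classes contributes at least $\kappa/2$ to the sum defining $\kappa$. Replace each $v$ in that class by a cluster of $\lceil\ell_v/2\rceil$ vertices, and each $v$ in the other class by a cluster of $\ell_v$ vertices. Since $\lfloor\ell_v/2\rfloor\geq(\ell_v-1)/2$, there are at most $\nu-\lceil\kappa/4\rceil$ new vertices.

By Lemma~\ref{lem:matchings}, for each $(e,f)$ we can fix an injection from its permitted labels to the non-empty matchings between the clusters of $e$ and $f$. Replace every labelled edge by the corresponding matching. The new bigraph determines the old one and its labels. Two vertices in the same cluster have no common neighbour, so a $4$-cycle in the new bigraph would meet four distinct clusters and give a $4$-cycle in the old one. Hence the new bigraph is $C_4$-free.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounds}]
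In both parts we first choose the groupoid, using Lemma~\ref{lem:groupoids}. By Lemma~\ref{lem:determined}, it remains to specify the covering pairs and their labels.

(1) The covering pairs are given, and only those with both ends in $N$ have a choice of label. They form a $C_4$-free bigraph on two copies of $N$, which has total weight at most $4k$ by \eqref{eq:weights}. Lemma~\ref{lem:blowup} gives at most $b(4k)$ possibilities.

(2) Choose a partition $V_0\cup V_1$ of the objects as in Proposition~\ref{prop:flat}, in at most $2^n$ ways. There are at most $5n^{4/3}$ covering pairs outside $V_0\times V_1$, and at most $n^22^{\log^2n}$ possibilities for each such pair together with its label. The other covering pairs form a $C_4$-free bigraph with classes $V_0$ and $V_1$. Lemma~\ref{lem:blowup} applies to it with $\nu=n$ and $\kappa=k$.
\end{proof}

\section{Rarity}\label{sec:rarity}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:typical}, and give some consequences.

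\begin{proof}[Proof of Theorem~\ref{thm:typical}]
We begin with the upper bound. If $k\leq n/2$, then $s(n-k)\leq2^{-c_1k\sqrt n}s(n)$ for a constant $c_1>0$, by Theorem~\ref{thm:growth}. By Proposition~\ref{prop:bounds}(1) and Lemma~\ref{lem:b}(2), there is a constant $C_1$ such that
\[
\log\frac{i(n,k)}{s(n)}\leq-c_1k\sqrt n+5k\log^2n+C_1k^{3/2}.
\]
Fix $\gamma\in(0,1/2)$ with $C_1\sqrt\gamma\leq c_1/4$. There are two cases.
\medskip

\noindent\textbf{Case 1:} $k\leq\gamma n$. The right-hand side above is at most $-c_1k\sqrt n/2$ for large $n$.
\medskip

\noindent\textbf{Case 2:} $k>\gamma n$. Put $r=\lceil k/4\rceil$. By Lemma~\ref{lem:b}(1) and (3), $s(n)\geq b(n-r)b(r-1)/(2^nn!)$. So Proposition~\ref{prop:bounds}(2) and Lemma~\ref{lem:b}(2) give a constant $c_2>0$ such that, for large $n$,
\[
\log\frac{i(n,k)}{s(n)}\leq O(n^{4/3}\log^2n)-\log b(r-1)\leq-c_2n^{3/2}\leq-c_2k\sqrt n.
\]

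Since $s(n)\leq i(n)$, the upper bound follows. Summing over $k$ also shows that $i(n)\leq2s(n)$ for large $n$.

For the lower bound, take any semilattice of order $n-k$. Form the semilattice of groups with a cyclic group of order $k+1$ at $0$ and trivial groups elsewhere. By Theorem~\ref{thm:growth},
\[
i(n,k)\geq s(n-k)\geq2^{-Ck\sqrt n}s(n)\geq2^{-Ck\sqrt n-1}i(n).\qedhere
\]
\end{proof}

The bound $n\leq2^k+k$ guarantees only about $\log n$ non-idempotents in an $E$-disjunctive inverse semigroup of order $n$. The next lemma shows that there are linearly many, with few exceptions.

\begin{lem}\label{lem:few}
For every $\eta>0$ there is $\gamma>0$ such that, for all sufficiently large $n$, at most $2^{\eta n^{3/2}}$ $E$-disjunctive inverse semigroups of order $n$ have at most $\gamma n$ non-idempotents.
\end{lem}
\begin{proof}
Take $\varepsilon$ from Lemma~\ref{lem:sparse} applied to $\eta/2$. By Lemma~\ref{lem:points}, there is $\beta>0$ such that, for large $n$, every $\varepsilon$-dense semilattice of order at least $n/2$ has at least $\beta n$ join-irreducibles. Let $\gamma<\min(\beta,1/2)$, and let $S$ be $E$-disjunctive of order $n$ with $k\leq\gamma n$ non-idempotents. Then $j(E(S))\leq k$ by Theorem~\ref{thm:ratio}, and so $E(S)$ is not $\varepsilon$-dense. By Proposition~\ref{prop:bounds}(1), the number of such $S$ is at most
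\[
n\,2^{\eta n^{3/2}/2}\,2^{5n\log^2n}\,b(\lfloor4\gamma n\rfloor).
\]
By Lemma~\ref{lem:b}(2), this is at most $2^{\eta n^{3/2}}$ when $\gamma$ is small and $n$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\gamma$ from Lemma~\ref{lem:few} with $\eta=1/4$. By Theorem~\ref{thm:typical},
\[
\frac{d(n)}{i(n)}\leq\frac{2^{n^{3/2}/4}}{s(n)}+\sum_{k>\gamma n}2^{-ck\sqrt n}.
\]
Both terms are $2^{-\Omega(n^{3/2})}$, the first by Lemma~\ref{lem:b}(4). For the lower bound, cyclic groups show that $d(n)\geq1$, and $i(n)\leq2^{O(n^{3/2})}$ by Proposition~\ref{prop:bounds}(2) and Lemma~\ref{lem:b}(2).
\end{proof}

\begin{cor}\label{cor:classes}
Let $\mathcal K$ be a class of inverse semigroups containing all finite cyclic groups and all finite semilattices with identity. Among the members of $\mathcal K$ of order $n$, or of order at most $n$, the proportion that are $E$-disjunctive is $2^{-\Theta(n^{3/2})}$.
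\end{cor}
\begin{proof}
Adjoining identities shows that $s$ is non-decreasing, and that $\mathcal K$ has at least $s(n-1)\geq2^{-C\sqrt n}s(n)$ members of order $n$. We have $i(m)=O(s(m))$. So Theorem~\ref{thm:main} for $m>n/2$, and Theorem~\ref{thm:growth} for $m\leq n/2$, give $\sum_{m\leq n}d(m)\leq2^{-\Omega(n^{3/2})}s(n)$. The lower bound follows as in Theorem~\ref{thm:main}.
\end{proof}

\begin{cor}
We have $d(n)=2^{\Theta(n^{3/2})}$, and there is $\gamma>0$ such that almost all $E$-disjunctive inverse semigroups of order $n$ have more than $\gamma n$ non-idempotents.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:ratio}(1) and Lemma~\ref{lem:b}(4), $d(n)\geq s(\lfloor n/2\rfloor)\geq2^{(1/8-o(1))n^{3/2}}$. Also $d(n)\leq i(n)\leq2^{O(n^{3/2})}$. Now apply Lemma~\ref{lem:few} with $\eta=1/10$.
\end{proof}

We can also say how often the $E$-disjunctive semigroup in the $Q$-theorem \cite[Theorem 11.3]{ELM} is large.

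\begin{cor}
Uniformly for $1\leq k<n$, the proportion of inverse semigroups of order $n$ whose quotient by the largest idempotent-pure congruence has at least $k$ non-idempotents is $2^{-\Theta(k\sqrt n)}$.
\end{cor}
\begin{proof}
Such a semigroup has at least $k$ non-idempotents itself, so Theorem~\ref{thm:typical} gives the upper bound. For each of the $s(n-k)$ semigroups constructed in the proof of that theorem, the quotient is the cyclic group of order $k+1$. This gives the lower bound.
\end{proof}

\section{The number of inverse semigroups}\label{sec:count}

In this section we prove Theorem~\ref{thm:count}. Proposition~\ref{prop:bounds}(2) reduces the problem to estimating $b(n)$. Yang's theorem on all $C_4$-free graphs gives the constant $1/2$ where we need $2^{-3/2}$, and so we use the following two ingredients of its proof.

For graphs $G$ and $D$ on $[n]$, let $I(G)$ be the number of $C_4$-free spanning subgraphs of $G$. Let $h_D(G)$ be the number of $4$-cycles of $G$ neither of whose diagonals is an edge of $D$. Put $t=\lceil\sqrt{\log n}\,\rceil$.

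\begin{proposition}[Propositions 3.1 and 2.3 in \cite{Yang}]\label{prop:Yang}
The following hold.
\begin{enumerate}
\item Fix $K>0$, and let $n$ be sufficiently large. For every graph $G_0$ on $[n]$ with at most $Kn^{3/2}$ edges, there are a spanning subgraph $G$ of $G_0$ and a graph $D$ on $[n]$ of maximum degree less than $t^{16}$ such that $h_D(G)\leq n^2/t$ and $I(G_0)\leq2^{o(n^{3/2})}I(G)$, uniformly in $G_0$.
\item Every graph $F$ has at most $2^{\frac12\sum_v\sqrt{\deg_Fv}}$ matchings, including the empty one.
\end{enumerate}
\end{proposition}

The proof of the next lemma is that of \cite[Section 4]{Yang}, except that the Cauchy--Schwarz inequality is applied to each vertex class separately.

\begin{lem}\label{lem:bipartite}
$\log b(n)\leq(1+o(1))(n/2)^{3/2}$.
\end{lem}
\begin{proof}
There are $2^n$ choices of classes $V_0$ and $V_1$. Apply Theorem~\ref{thm:MS} with $\eta$ arbitrarily small, delete the edges within the classes, and then apply Proposition~\ref{prop:Yang}(1). It suffices to prove that $\log I(G)\leq(1+o(1))(n/2)^{3/2}$ when $G$ is a bigraph with $O(n^{3/2})$ edges, $D$ has maximum degree less than $t^{16}$, and $h_D(G)\leq n^2/t$.

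Partition the neighbourhood in $G$ of each vertex $u$ as follows. Remove $t$-element sets that are connected in $D$ for as long as possible. Then let $\mathcal P_u$ be the set of components of the graph that $D$ induces on the remainder. Every part is connected in $D$ and has size at most $t$. Form a graph $F$ with the same edges as $G$ by splitting each $u$ into one vertex for each part. The vertex corresponding to a part $P$ has degree $|P|$.

Since $t^{16t}=n^{o(1)}$, at most $n^{1+o(1)}$ pairs of vertices are within distance $t$ in $D$. In a $C_4$-free subgraph of $G$, each such pair has at most one common neighbour. So deleting at most $n^{1+o(1)}$ edges from that subgraph leaves a matching of $F$. The parts of size $t$ contribute $O(n^{3/2}/\sqrt t)$ to $\sum_v\sqrt{\deg_Fv}$. Hence, by Proposition~\ref{prop:Yang}(2),
\[
\log I(G)\leq\tfrac12(\Sigma_0+\Sigma_1)+o(n^{3/2}),\qquad\text{where }\Sigma_a=\sum_{u\in V_a}\sum_{P\in\mathcal P_u}\sqrt{|P|}.
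\]

For $u\in V_0$, define $f_u=\sum_{P\in\mathcal P_u}|P|^{-1/2}\mathbf 1_P\in\mathbb R^{V_1}$. By the Cauchy--Schwarz inequality,
\[
\Sigma_0^2=\Bigl\langle\mathbf 1_{V_1},\sum_{u\in V_0}f_u\Bigr\rangle^2\leq|V_1|\sum_{u,v\in V_0}\langle f_u,f_v\rangle.
\]
Since $\langle f_u,f_v\rangle\leq\deg_Gu$, the terms in which $u=v$ or $uv$ is an edge of $D$ sum to $O(t^{16}n^{3/2})=o(n^2)$. Consider any other non-zero term, and choose $x\in P\cap P'$ with $P\in\mathcal P_u$ and $P'\in\mathcal P_v$. The coordinates in $P\cap P'$ contribute at most $1$ in total. Every other coordinate $y$ in both supports contributes at most $1$. For such a $y$, the vertices $x$ and $y$ lie in different members of $\mathcal P_u$ or of $\mathcal P_v$, so $xy$ is not an edge of $D$, and the cycle $uxvy$ is counted by $h_D(G)$. These terms therefore sum to at most $|V_0|^2+2h_D(G)$.

It follows that $\Sigma_0\leq|V_0|\sqrt{|V_1|}+o(n^{3/2})$, and symmetrically for $\Sigma_1$. Finally,
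\[
\tfrac12\bigl(|V_0|\sqrt{|V_1|}+|V_1|\sqrt{|V_0|}\bigr)=\sqrt{|V_0||V_1|}\cdot\frac{\sqrt{|V_0|}+\sqrt{|V_1|}}2\leq(n/2)^{3/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
A finite lattice is the same thing as a finite semilattice with identity, so all four numbers lie between $s(n-1)$ and $i(n)$. Lemma~\ref{lem:b}(4) gives the lower bound. By Proposition~\ref{prop:bounds}(2), $i(n)\leq2^{O(n^{4/3}\log^2n)}b(n)$, and Lemma~\ref{lem:bipartite} gives the upper bound.
\end{proof}

We have not determined the best constants in Theorems~\ref{thm:main} and~\ref{thm:typical}. In particular, we do not know whether $n^{-3/2}\log d(n)$ converges. The results above show that its lower limit is at least $1/8$ and that its upper limit is strictly less than $2^{-3/2}$.

\begin{thebibliography}{99}
\bibitem{BR} B. Bollob\'as and I. Rival, \textit{The maximal size of the covering graph of a lattice}, Algebra Universalis \textbf{9} (1979), 371--373.
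\bibitem{ELM} L. Elliott, A. Levine and J. Mitchell, \textit{$E$-disjunctive inverse semigroups}, arXiv:2405.19825.
\bibitem{HR} J. Heitzig and J. Reinhold, \textit{Counting finite lattices}, Algebra Universalis \textbf{48} (2002), 43--53.
\bibitem{Howie} J. M. Howie, \textit{Fundamentals of Semigroup Theory}, Oxford University Press, 1995.
\bibitem{Khrypchenko} M. Khrypchenko, \textit{Partial actions and an embedding theorem for inverse semigroups}, arXiv:1702.00059.
\bibitem{KWlattices} D. J. Kleitman and K. J. Winston, \textit{The asymptotic number of lattices}, Ann. Discrete Math. \textbf{6} (1980), 243--249.
\bibitem{KWgraphs} D. J. Kleitman and K. J. Winston, \textit{On the number of graphs without $4$-cycles}, Discrete Math. \textbf{41} (1982), 167--172.
\bibitem{KL} W. Klotz and L. Lucht, \textit{Endliche Verb\"ande}, J. Reine Angew. Math. \textbf{247} (1971), 58--68.
\bibitem{Lawson} M. V. Lawson, \textit{Inverse Semigroups: The Theory of Partial Symmetries}, World Scientific, 1998.
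\bibitem{Malandro} M. E. Malandro, \textit{Enumeration of finite inverse semigroups}, arXiv:1312.7192.
\bibitem{MS} R. Morris and D. Saxton, \textit{The number of $C_{2\ell}$-free graphs}, Adv. Math. \textbf{298} (2016), 534--580; arXiv:1309.2927.
\bibitem{OCarroll} L. O'Carroll, \textit{Inverse semigroups as extensions of semilattices}, Glasgow Math. J. \textbf{16} (1975), 12--21.
\bibitem{Petrich} M. Petrich, \textit{Inverse Semigroups}, Wiley, 1984.
\bibitem{Seress} \'A. Seress, \textit{Permutation Group Algorithms}, Cambridge University Press, 2003.
\bibitem{Yang} T. Yang, \textit{The number of $C_4$-free graphs}, arXiv:2610.39595.
\end{thebibliography}
\end{document}
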